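\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\DDG}{\mathit{DDG}^{\circ}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inp}{\mathit{in}}
\newcommand{\outp}{\mathit{out}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}

\begin{document}

\title{Directed Planar Minimum Cut in $O(n\log\log n)$ Time\\ via Two-Page Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mozes, Nikolaev, Nussbaum and Weimann that a minimum cut and a shortest cycle of a weighted directed planar graph can be found in $O(n\log\log n)$ time. After a linear-time transformation, our deterministic algorithm never cuts the graph open. Its subproblems are sets of vertices, and it tells the two sides of a cycle apart by comparing two integers. One uncrossing lemma takes the place of the homology covers and the case analysis of the original proof.
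\end{abstract}

\section{Introduction}

In a directed graph with non-negative arc weights, every non-empty proper subset $S$ of the vertices defines a \emph{cut}, whose \emph{capacity} is the total weight of the arcs leaving $S$. A \emph{minimum cut} is one of least capacity. In a planar graph, finding it amounts to finding a shortest cycle in the dual. Mozes, Nikolaev, Nussbaum and Weimann~\cite{MNNW} solved both problems in $O(n\log\log n)$ time on $n$-vertex directed planar graphs. We obtain the same bound with a simpler algorithm and a much shorter proof.

\paragraph{Undirected planar graphs.}
Chalermsook, Fakcharoenphol and Nanongkai~\cite{CFN} split the dual recursively along shortest paths. They find the shortest cycle that crosses each separator by a minimum $st$-cut computation. Such a computation can be done by a second recursion, due to Reif~\cite{Reif}, which finds the shortest cycle crossing a path at its middle vertex and continues on the two sides of that cycle. Italiano et al.~\cite{INSW} accelerated Reif's recursion to $O(n\log\log n)$ time using the dense distance graphs of Fakcharoenphol and Rao~\cite{FR}. \L\k{a}cki and Sankowski~\cite{LS} then reached $O(n\log\log n)$ for the global problem by reusing one dense distance graph throughout the outer recursion.

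\paragraph{Directed planar graphs.}
Wulff-Nilsen~\cite{WN} found a shortest directed cycle in $O(n\log^3 n)$ time. Directed versions of the two recursions give $O(n\log n\log\log n)$ time for both problems~\cite{LL,MNNW}. To our knowledge, the only proof that removes the remaining logarithm is that of~\cite{MNNW}. There the graph is cut open along separators, but only implicitly, since there is no time to recompute distances. A stored path may therefore cross an incision, and the cycles that drive Reif's recursion may cross themselves. To control this, the algorithm builds $\mathbb Z_2$-homology covers of the pieces, runs a shortest path algorithm for bounded genus graphs on them, and maintains an auxiliary embedded graph that records the sides of each cycle. The proof assumes unique shortest paths, and its main lemma has some twenty cases.

\paragraph{Our results and techniques.}
We prove the theorem of~\cite{MNNW} without any of these ingredients.

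\begin{theorem}\label{thm:main}
A minimum cut and a shortest directed cycle of a simple $n$-vertex directed planar graph with non-negative real weights can be computed deterministically in $O(n\log\log n)$ time.
\end{theorem}

The proof has three ideas. First, some shortest cycle crosses all the paths of a shortest path tree \emph{in the same direction}. We try both directions and forbid the opposite crossings at the outset. This yields a graph drawn on two sides of a line, in which every arc below the line points to the right. In this graph the shortest cycle through such an arc already has the shape that Reif's recursion needs, so no incision is ever made.

Second, we describe a cycle by a function that tells whether each vertex is outside it, on it, or inside it. The cycles we compare can be uncrossed by taking the pointwise minimum and maximum of these functions. The sum of the function is additive along the cycle, so a shortest path algorithm can carry it as a tie-breaker. A vertex is then inside the optimal cycle exactly when forcing the cycle to visit it decreases this sum. Distance computations thus answer all our topological questions, and we never look at the holes of a piece.

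Third, we use two divisions of the graph. Small pieces make distance computations fast. Large pieces limit their number, so that each computation can afford to scan whole small pieces.

The two nested recursions, the reuse of one dense distance graph, and the final bootstrapping follow~\cite{CFN,Reif,INSW,LS,MNNW}. The exchange argument in Section~\ref{sec:reduction} is a variant of those in~\cite{CFN,LL,MNNW}. Stopping Reif's recursion when its two bounding cycles touch is a known shortcut; see, e.g.,~\cite{Notes}. Park and Phillips~\cite{PP} expressed enclosed area as a sum over arcs, and Erickson, Fox and Lkhamsuren~\cite{EFL} used such a sum to break ties. We use no earlier minimum cut or shortest cycle algorithm as a subroutine.

\section{Preliminaries}\label{sec:pre}

We first list the standard tools that we use as black boxes. We then introduce two-page graphs and state three lemmas about them, which are proved in Section~\ref{sec:proofs}.

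\paragraph{Basic concepts.}
Each edge of a plane graph has two opposite \emph{darts}, and each dart has its own non-negative length. Parallel edges and self-loops are allowed. A \emph{non-degenerate cycle} is a non-empty closed walk of darts that repeats no vertex and no edge. In particular, a dart followed by its reverse does not count.

As in~\cite{LL}, both problems of Theorem~\ref{thm:main} reduce in linear time to finding a shortest non-degenerate cycle in a connected plane graph with $O(n)$ edges. Regard every input arc as a separate edge. For the shortest directed cycle, give its reverse dart a length exceeding the sum of all input weights, and treat each component separately. For the minimum cut we may assume that the graph is connected, and we give the reverse darts weight zero. Some minimum cut has two connected sides, and such cuts are exactly the non-degenerate cycles of the dual.

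A shortest path tree of a planar graph with non-negative lengths can be computed in linear time~\cite{HKRS}. Lowest common ancestors in a tree can be found in constant time after linear preprocessing~\cite{HT}.

\paragraph{Divisions and dense distance graphs.}
An \emph{$r$-division with few holes} of an $n$-vertex plane graph covers its edges by $O(n/r)$ subgraphs, called \emph{pieces}, of at most $r$ vertices each. A vertex in more than one piece is a \emph{boundary vertex}. Each piece has $O(\sqrt r)$ boundary vertices, lying on $O(1)$ of its faces. For the next two facts only, the graph is triangulated with edges of infinite length.

\begin{fact}[\cite{KMS}]\label{fact:division}
Given $s<r<n$, with $s$ at least a suitable constant, one can compute in $O(n)$ time an $r$-division and an $s$-division that refines it, both with few holes. In particular, every boundary vertex of the former is a boundary vertex of the latter.
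\end{fact}

The \emph{strictly internal dense distance graph} $\DDG(R)$ of a piece $R$ is the complete directed graph on its boundary vertices. The length of its arc $uv$ is that of a shortest $u$-to-$v$ path in $R$ none of whose inner vertices is a boundary vertex.

\begin{fact}[FR-Dijkstra~\cite{FR,Klein,MWN}; see Sections 2 and 3 of~\cite{CMT}]\label{fact:FR}
Given an $s$-division with few holes of a directed planar graph with non-negative lengths, all the graphs $\DDG(R)$ can be computed and preprocessed in $O(n\log s)$ time so that the following holds. Let $K$ be a union of some of these graphs and of some individual arcs, and let $N$ be the total number of their vertices, counted with multiplicity. Then single-source distances in $K$, with any given set of vertices deleted, can be computed in $O(N\log^2 N)$ time.
\end{fact}

These algorithms only add, subtract and compare lengths. They therefore apply when lengths are vectors of constant dimension, ordered lexicographically.

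\paragraph{Decomposing a triangulated polygon.}
A \emph{decomposition} of a triangulated polygon is a binary tree of subpolygons. The root is the whole polygon, each internal node is split into its two children by a diagonal of the triangulation, and the leaves are the triangles.

\begin{fact}[\cite{GHLST}]\label{fact:polygon}
A decomposition of height $O(\log n)$ of a triangulated $n$-gon can be computed in $O(n)$ time.
\end{fact}

\paragraph{Two-page graphs.}
Consider a directed graph without self-loops on the vertices $1,\dots,n$, with non-negative arc lengths $\ell$. An arc $uv$ is \emph{forward} if $u<v$ and \emph{backward} otherwise. It \emph{spans} the vertices strictly between its ends. Two arcs \emph{interleave} if their sets of ends are $\{a,b\}$ and $\{c,d\}$ with $a<c<b<d$. We call the graph a \emph{two-page graph} if its arcs are divided into an \emph{upper} and a \emph{lower} page so that
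\begin{itemize}
\item no two arcs of the same page interleave, or have both the same tail and the same head, and
\item every lower arc is forward.
\end{itemize}
We place the vertices on the horizontal axis and draw upper and lower arcs as semicircles above and below it. This shows that the graph is planar. If two arcs of one page span a common vertex, then one is \emph{nested} in the other, meaning that its ends lie weakly between the ends of the other.

Every non-empty closed walk uses a backward arc. A \emph{lap} is a closed walk that does so exactly once. It consists of a path of forward arcs from some $a$ to some $b>a$ and the upper arc $ba$, so it is a simple cycle. See Figure~\ref{fig:lap}.

\begin{lemma}\label{lem:reduction}
From a connected plane graph $G$ with non-negative dart lengths one can construct, in linear time, two two-page graphs of maximum degree $3$ with the following properties.
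\begin{enumerate}
\item[(i)] Any lap of either graph can be converted in linear time into a non-degenerate cycle of $G$ that is no longer.
\item[(ii)] If $G$ has a non-degenerate cycle, then one of the two graphs has a lap whose length is that of a shortest such cycle.
\end{enumerate}
\end{lemma}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.45cm]
\fill[black!12] (2,0) arc (180:360:1.5) arc (180:0:1) arc (180:360:1) arc (0:180:3.5);
\draw[dotted] (0.5,0) -- (10.5,0);
\begin{scope}[thick,-latex,shorten >=2pt]
\draw (2,0) arc (180:360:1.5);
\draw (5,0) arc (180:0:1);
\draw (7,0) arc (180:360:1);
\draw (9,0) arc (0:180:3.5);
\end{scope}
\foreach \pos/\val in {1/0,2/1,3/2,4/2,5/1,6/0,7/1,8/2,9/1,10/0}{
  \fill (\pos,0) circle (1.8pt);
  \node at (\pos,-2.4) {$\val$};
}
\node at (0,-2.4) {$\chi$};
\end{tikzpicture}
\caption{A lap with two lower arcs, and its profile. The inside is shaded.}
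\label{fig:lap}
\end{figure}

\paragraph{Profiles and weights.}
The \emph{profile} of a lap $C$ is the function
\[
\chi_C(v)=\begin{cases}
2&\text{if a lower arc of $C$ spans $v$,}\\
1&\text{if $v$ is a vertex of $C$,}\\
0&\text{otherwise.}
\end{cases}
\]
We compare profiles pointwise.

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $C$ and $C'$ be laps containing lower arcs $e$ and $e'$, respectively. Suppose that $e$ and $e'$ span a common vertex and that $e$ is nested in $e'$ (possibly $e=e'$). Then the arcs of $C$ and $C'$, counted with multiplicity, can be partitioned into a lap $C\wedge C'$ through $e$ with profile $\min(\chi_C,\chi_{C'})$ and a lap $C\vee C'$ through $e'$ with profile $\max(\chi_C,\chi_{C'})$.
\end{lemma}

The \emph{weight} of an arc $uv$ is the triple $w=(\beta,\ell,\alpha)$, where $\ell$ is its length and
\[
\beta(uv)=\begin{cases}1&\text{if $uv$ is backward,}\\0&\text{if $uv$ is forward,}\end{cases}
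\qquad
\alpha(uv)=\begin{cases}1&\text{if $uv$ is upper,}\\1+2(v-u-1)&\text{if $uv$ is lower.}\end{cases}
\]
Weights are added along walks and compared lexicographically, so all arc weights are positive. We say \emph{lightest} for least $w$ and \emph{shortest} for least $\ell$. Because of the first coordinate, every lap is lighter than every non-empty closed walk that is not a lap. In the third coordinate each arc counts its head once, and each lower arc counts the vertices it spans twice. Hence every lap satisfies
\begin{equation}\label{eq:area}
\alpha(C)=\sum_v\chi_C(v).
\end{equation}

\begin{lemma}[Nesting]\label{lem:nest}
In a two-page graph, let $e$ and $e'$ be lower arcs that span a common vertex, with $e$ nested in $e'$, and let $Z,Z'$ be sets of vertices. Let $C$ be a lightest lap among those containing $e$ and $Z$, and let $C'$ be a lightest lap among those containing $e'$ and $Z'$. If $\chi_C\le\chi_{C'}$ holds on $Z\cup Z'$, then it holds everywhere.
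\end{lemma}

\section{Our Algorithm}\label{sec:algorithm}

By Lemma~\ref{lem:reduction}, it suffices to find a shortest lap in an $n$-vertex two-page graph of maximum degree $3$, or to report that there is none. Note that a shortest lap through a given vertex $z$ can be found in $O(n)$ time. The forward arcs form an acyclic graph, so we compute distances $d$ from and to $z$ in it, and minimize $d(z,b)+\ell(ba)+d(a,z)$ over the backward arcs $ba$. Trying all $z$ gives an $O(n^2)$-time algorithm, which we use when $n$ is below a suitable constant.

\paragraph{Completing the upper page.}
View $1,\dots,n$ as the corners of a convex polygon, in this order. The upper arcs are non-crossing chords of this polygon. We triangulate each of the resulting faces in a zigzag, which adds at most two diagonals at each corner of the face. For every side or diagonal $\{u,v\}$ of the triangulation we add whichever of the upper arcs $uv$ and $vu$ are missing. These \emph{auxiliary} arcs get a length exceeding the sum of all original lengths. The result is a two-page graph $H$ of bounded degree, and every vertex lies in $O(1)$ triangles.

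\paragraph{Probes.}
Set
\[
t=\lceil\log^4 n\rceil,\qquad s=t^4,\qquad r=t^{10}.
\]
We apply Fact~\ref{fact:division} to $H$, and call the pieces of the $r$-division \emph{large} and those of the $s$-division \emph{small}. Let $X$ and $B$ be their respective sets of boundary vertices, so $X\subseteq B$. For $U\subseteq B$ let $\|U\|=\sum_R|U\cap R|$, summed over the small pieces. Then
\begin{equation}\label{eq:sizes}
\|B\|=O(n/t^2)\qquad\text{and}\qquad |X|=O(n/t^5).
\end{equation}
We preprocess the small pieces of $H$, and of its reverse, by Fact~\ref{fact:FR} with the weights $w$.

For $U\subseteq B$, let $H_U$ be $H$ with the vertices of $B\setminus U$ deleted. To \emph{probe} an arc $e$ of $H_U$ is to compute the least weight of a closed walk in $H_U$ through $e$ and, for every $v\in U$, the least weight of a closed walk in $H_U$ through both $e$ and $v$. Every probe \emph{records} the first of these weights together with $e$.

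\begin{lemma}\label{lem:probe}
A probe in $H_U$ takes $O\big((t\|U\|+t^4)\log^2 n\big)$ time.
\end{lemma}

A lap that avoids $X$ lies in a single large piece. We therefore find a shortest lap among the original arcs of each large piece, using a slower algorithm chosen in Section~\ref{sec:analysis}. The two recursions below look for laps that meet $X$. When they finish, we take an arc with the lightest recorded weight and compute a shortest lap of the original graph through its tail, if there is one. The output is the shortest of all the laps found.

\paragraph{The outer recursion.}
We decompose the triangulated polygon by Fact~\ref{fact:polygon}, and identify each node with its set $\Omega$ of corners. If $\Omega$ is split by the diagonal $\{x,y\}$ with $x<y$, then its children are $\Omega\cap[x,y]$ and $\Omega\setminus(x,y)$. We call $x$ and $y$ the \emph{special} vertices of this node. In a leaf, all three corners are special.

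Fix for every vertex $v$ a leaf $\tau(v)$ that contains it. We assign each lower arc $pq$ to the lowest common ancestor of $\tau(p)$ and $\tau(q)$, a node that contains both $p$ and $q$. An internal node with diagonal $\{x,y\}$ has two \emph{lists}: the arcs assigned to it that span $x$, and those that span $y$. The arcs of a list are pairwise nested, and we order them from innermost to outermost.

At every node $\Omega$ that meets $X$, we probe in $H_{B\cap\Omega}$ each arc of that graph that leaves a special vertex. If the node is internal, we also run the inner recursion on each of its two lists.

\paragraph{The inner recursion.}
Fix a node $\Omega$ and one of its lists $e_1,\dots,e_k$. For $e_m=pq$, consider the lap that takes $e_m$, follows the sides of the polygon $\Omega$ from $q$ to $\max\Omega$, takes the backward side to $\min\Omega$, and follows the sides to $p$. It lies in $H_{B\cap\Omega}$ and visits every vertex of $\Omega$ that $e_m$ does not span. We may therefore choose, in $H_{B\cap\Omega}$,
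\begin{itemize}
\item a lightest lap $C_m$ through $e_m$, and
\item a lightest lap $C_{m,v}$ through $e_m$ and $v$, for every $v\in\Omega$ not spanned by $e_m$.
\end{itemize}
These laps serve only in the analysis, and any choice will do. Write $\chi_m$ for the profile of $C_m$, and put $\chi_0\equiv0$ and $\chi_{k+1}\equiv2$. Lemma~\ref{lem:nest} with $Z=Z'=\emptyset$ gives
\begin{equation}\label{eq:chain}
\chi_0\le\chi_1\le\dots\le\chi_{k+1}.
\end{equation}
For $i<j$ define
\[
U_{ij}=\{v\in B\cap\Omega:\ \chi_i(v)\le1\le\chi_j(v)\}.
\]
The procedure $\Search(i,j)$ receives the set $U=U_{ij}$ and the values of $\chi_i$ and $\chi_j$ on it. The first call is $\Search(0,k+1)$, with $U=B\cap\Omega$.
\begin{enumerate}
\item\label{step:empty} If $j=i+1$ or $U\cap X=\emptyset$, return.
\item\label{step:touch} If some $u\in U$ has $\chi_i(u)=\chi_j(u)=1$, pick one such $u$, probe in $H_U$ each arc of $H_U$ that leaves $u$, and return.
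\item\label{step:split} Let $m=\lfloor(i+j)/2\rfloor$ and probe $e_m$ in $H_U$. For each $v\in U$, set $\chi_m(v)=2$ if $e_m$ spans $v$. Otherwise use the third coordinates of the weights returned by the probe to evaluate
\begin{equation}\label{eq:side}
\chi_m(v)=1+\sgn\big(\alpha(C_m)-\alpha(C_{m,v})\big).
\end{equation}
Form $U_{im}$ and $U_{mj}$, which are subsets of $U$ by~\eqref{eq:chain}, and call $\Search(i,m)$ and $\Search(m,j)$.
\end{enumerate}

\subsection{Correctness}

We first justify Step~\ref{step:split}, and then show that an optimal lap is not missed.

\begin{lemma}\label{lem:side}
Let $i<m<j$ and $U=U_{ij}$. Then $C_m$ lies in $H_U$. For every $v\in U$ not spanned by $e_m$, the lap $C_{m,v}$ also lies in $H_U$, and~\eqref{eq:side} holds. Consequently, probing $e_m$ in $H_U$ returns $w(C_m)$ and, for these $v$, $w(C_{m,v})$.
\end{lemma}

\begin{proof}
Let $W=C_{m,v}$, so $\chi_W(v)=1$. Apply Lemma~\ref{lem:nest} in $H_{B\cap\Omega}$ to $W$ and $C_h$, with prescribed vertex sets $\{v\}$ and $\emptyset$, respectively. It gives
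\begin{equation}\label{eq:compare}
\begin{aligned}
h\le m\ \text{ and }\ \chi_h(v)\le1&\quad\Longrightarrow\quad\chi_h\le\chi_W,\\
h\ge m\ \text{ and }\ \chi_h(v)\ge1&\quad\Longrightarrow\quad\chi_W\le\chi_h.
\end{aligned}
\end{equation}
These implications are trivial for $h=0$ and $h=k+1$. Taking $h=i$ and $h=j$ shows that $\chi_i\le\chi_W\le\chi_j$. Every vertex of $B$ on $W$ lies in $\Omega$ and has $\chi_W=1$, so it belongs to $U$. Thus $W$ lies in $H_U$. The same holds for $C_m$ by~\eqref{eq:chain}. Since $H_U$ is a subgraph of $H_{B\cap\Omega}$, the probe returns the weights of these laps.

Now take $h=m$ in~\eqref{eq:compare}. If $\chi_m(v)=2$, then $\chi_W\le\chi_m$ with strict inequality at $v$, so $\alpha(W)<\alpha(C_m)$ by~\eqref{eq:area}. Likewise, $\chi_m(v)=0$ gives $\alpha(W)>\alpha(C_m)$. If $\chi_m(v)=1$, both implications apply and $\alpha(W)=\alpha(C_m)$. This proves~\eqref{eq:side}.
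\end{proof}

\begin{lemma}\label{lem:correct}
Let $\mathcal C$ be a lightest lap of $H$. If $\mathcal C$ meets $X$, then the lightest recorded weight is $w(\mathcal C)$.
\end{lemma}

\begin{proof}
No non-empty closed walk of $H$ is lighter than $\mathcal C$. It thus suffices to show that some arc of $\mathcal C$ is probed in a graph that contains $\mathcal C$.

Let $\Omega$ be the lowest common ancestor of the leaves $\tau(v)$, $v\in\mathcal C$. It contains all vertices of $\mathcal C$, so it meets $X$, and $\mathcal C$ lies in $H_{B\cap\Omega}$. If $\mathcal C$ visits a special vertex of $\Omega$, we are done. Otherwise $\Omega$ is internal, say with diagonal $\{x,y\}$, and $\tau$ maps the two ends of some arc of $\mathcal C$ below different children. One end of this arc lies in $(x,y)$ and the other outside $[x,y]$. The arc interleaves with the upper arc $xy$, so it is lower. It is assigned to $\Omega$ and spans $x$ or $y$, so it is an arc $e_h$ of one of the lists of $\Omega$. We may choose $C_h=\mathcal C$.

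Consider the deepest call $\Search(i,j)$ on this list with $i<h<j$. By Lemma~\ref{lem:side}, $\mathcal C$ lies in $H_{U_{ij}}$. In particular $U_{ij}$ meets $X$, and the call passes Step~\ref{step:empty}. If it stops in Step~\ref{step:touch}, then $\chi_h(u)=1$ by~\eqref{eq:chain}. So $u$ is on $\mathcal C$, and the arc of $\mathcal C$ leaving $u$ is probed. If the call reaches Step~\ref{step:split}, then $m=h$ because the call is deepest, and $e_h$ is probed.
\end{proof}

The algorithm outputs only laps of the original graph. Suppose that this graph has a lap. Then every lightest lap of $H$ avoids the auxiliary arcs and is a shortest lap of the original graph. Let $\mathcal C$ be one. If $\mathcal C$ avoids $X$, we find a lap of the same length in a large piece. Otherwise, by Lemma~\ref{lem:correct}, the arc with the lightest recorded weight lies on a lightest lap of $H$, and the final computation through its tail returns a shortest lap.

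\subsection{Analysis}\label{sec:analysis}

The preprocessing of Fact~\ref{fact:FR} takes $O(n\log s)=O(n\log\log n)$ time. Building $H$, the two divisions and the polygon decomposition takes $O(n)$ time. So does building the lists: we bucket-sort the lower arcs $pq$ by $q-p$ and distribute them with one lowest common ancestor query each. The nodes on one level of the decomposition share no triangle, so every vertex lies in $O(1)$ of them. Hence the sets $B\cap\Omega$ can be computed top-down in $O(n+|B|\log n)=O(n)$ time.

Next consider the calls at one depth of one inner recursion. Their index intervals have disjoint interiors. We claim that a vertex $v$ lies in the sets of at most two such calls that reach Step~\ref{step:split}. Suppose it lies in three, with indices $i_1<j_1\le i_2<j_2\le i_3<j_3$. Then
\[
1\le\chi_{j_1}(v)\le\chi_{i_2}(v)\le\chi_{j_2}(v)\le\chi_{i_3}(v)\le1,
\]
so the middle call would have stopped in Step~\ref{step:touch}. It follows that $v$ lies in the sets of at most four calls at any one depth.

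Now fix both a level of the decomposition and a depth of the inner recursion. Over all nodes of this level, every vertex lies in the sets of $O(1)$ calls of this depth. We charge a call that stops in Step~\ref{step:empty} to its caller. Any other call makes $O(1)$ probes, which dominate its cost, and its set contains a vertex of $X$. There are therefore $O(|X|)$ such calls, and their values $\|U\|$ sum to $O(\|B\|)$. By Lemma~\ref{lem:probe} and~\eqref{eq:sizes}, they take
\[
O\big((t\|B\|+t^4|X|)\log^2n\big)=O\big((n/t)\log^2n\big)
\]
time. The same bound holds for the probes at the special vertices of one level. There are $O(\log n)$ levels and $O(\log n)$ depths, so the two recursions take $O((n/t)\log^4n)=O(n)$ time in total.

It remains to treat the $O(n/r)$ large pieces. After its vertices are renumbered in order, the original arcs of a large piece form a two-page graph of maximum degree $3$ on at most $r$ vertices. If we solve these instances by an algorithm with running time $O(nf(n))$, where $f$ is non-decreasing, we obtain an algorithm with running time
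\[
O\big(n\log\log n+nf(r)\big),\qquad\text{where } r=O(\log^{40}n).
\]
We start from the quadratic algorithm and apply this three times. The successive bounds are $O(n\log^{40}n)$, then $O(n(\log\log n)^{40})$, and finally
\[
O\big(n\log\log n+n(\log\log\log n)^{40}\big)=O(n\log\log n).
\]
Together with Lemma~\ref{lem:reduction}, this proves Theorem~\ref{thm:main}.

\section{Missing Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:reduction}}\label{sec:reduction}

\paragraph{The construction.}
Attach a new leaf $o$ to some vertex $o'$ of $G$, and compute a shortest path tree $T$ rooted at $o$. For a vertex $v\ne o$, let $f_0,f_1,\dots,f_d$ be the ends of edges at $v$ in clockwise order, where $f_0$ belongs to the edge to the parent of $v$. Create two \emph{points} $\inp(f_i)$ and $\outp(f_i)$ for each end, and replace $v$ by the directed path
\begin{equation}\label{eq:path}
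\inp(f_0),\ \outp(f_1),\ \inp(f_1),\ \dots,\ \outp(f_d),\ \inp(f_d),\ \outp(f_0)
\end{equation}
of lower arcs of length zero. A dart of $G$ from the end $f$ to the end $f'$ becomes an arc of the same length from $\outp(f)$ to $\inp(f')$. This arc is lower if its edge is in $T$, and upper otherwise. Every point is incident to at most one dart, and so has degree at most $3$.

Define the \emph{block} of $v$ recursively. It is the sequence~\eqref{eq:path} in which, whenever $f_i$ is the end of a tree edge to a child, the block of that child is inserted between $\outp(f_i)$ and $\inp(f_i)$. Number the points in the order of the block of $o'$. Every lower arc either joins a point to the next one or jumps forward over exactly one block. Blocks are nested or disjoint, and the jumps over two disjoint blocks occupy disjoint intervals, so lower arcs do not interleave.

The numbering lists the ends of non-tree edges in the order in which a walk around $T$ meets them. On the sphere, these edges are disjoint curves in the disk complementary to a thin neighborhood of $T$, so their ends do not interleave. The two ends of a single non-tree edge give points $a,a+1$ and $b,b+1$ with $a+1<b$, and its darts become the nested arcs
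\begin{equation}\label{eq:darts}
a\to b+1\qquad\text{and}\qquad b\to a+1.
\end{equation}
Hence upper arcs do not interleave either, and we have a two-page graph. The second graph is built from the same tree using counterclockwise order.

\paragraph{Proof of (i).}
Contracting the paths~\eqref{eq:path} turns a lap into a closed walk of $G$ of the same length. Let $b\to a+1$ be the backward arc of the lap, as in~\eqref{eq:darts}. The lap stays within $[a+1,b]$, so it does not use $a\to b+1$. The walk therefore uses the corresponding edge exactly once. Shortcutting the rest of the walk to a simple path gives a non-degenerate cycle.

\paragraph{Proof of (ii).}
Among the shortest non-degenerate cycles, let $C$ have the fewest non-tree edges. We claim that if $u$ and $v$ lie on $C$ and $u$ is a proper ancestor of $v$, then all edges of the tree path $Q$ from $u$ to $v$ are edges of $C$. If this fails, it fails for a pair such that $Q$ has no edge and no inner vertex on $C$. Replace the $u$-to-$v$ part of $C$ by $Q$. The new cycle is non-degenerate, and it is no longer because $Q$ is a shortest path. The removed part differs from $Q$, so it contains a non-tree edge. This contradicts the choice of $C$.

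Deleting the non-tree edges of $C$ leaves paths $Q_1,\dots,Q_k$ of $T$, some of which may be single vertices. Let $z_i$ be the vertex of $Q_i$ closest to the root. Its parent edge is not on $C$, so by the claim no proper ancestor of $z_i$ is on $C$. This has two consequences. First, the blocks of $z_1,\dots,z_k$ are disjoint. Second, the parent edges of all the $z_i$ lie on the same side of $C$, namely the side containing $o$.

At $z_i$, this side determines the cyclic order of three ends: that of the parent edge, the one by which $C$ arrives, and the one by which $C$ leaves. So in one of our two graphs, the arriving end precedes the leaving end among $f_1,\dots,f_d$ at every $z_i$. At any other vertex, $C$ arrives or leaves by the parent edge, and $\inp(f_0)$ and $\outp(f_0)$ are the first and last points of~\eqref{eq:path}. In this graph, then, the point of arrival precedes the point of departure at every vertex of $C$. Thus $C$ lifts to a cycle $\widehat C$ of the same length.

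It remains to show that $\widehat C$ has only one backward arc. Its maximal paths of lower arcs correspond to $Q_1,\dots,Q_k$. The $i$th of them runs from the left end to the right end of an interval $I_i$ within the block of $z_i$, so these intervals are disjoint. A backward arc of $\widehat C$ goes from the right end $q$ of an interval to the left end $p<q$ of an interval. Upper arcs do not interleave and do not share ends, so none has exactly one end in $[p,q]$. Each $I_i$ is contained in $[p,q]$ or disjoint from it. Hence $\widehat C$ never leaves $[p,q]$, and $q$ is its largest point. Only one arc of $\widehat C$ leaves that point, so $\widehat C$ is a lap. \qed

\subsection{Proof of Lemma~\ref{lem:uncross}}

Let $x$ be a vertex spanned by $e$ and $e'$. The backward arcs of both laps span $x$, so they are nested. Call them $ba$ and $dc$, where $a\le c<x<d\le b$, and let $P$ and $Q$ be the corresponding forward paths from $a$ to $b$ and from $c$ to $d$. In the semicircle drawing, $P$ and $Q$ are the graphs of continuous functions $g$ on $[a,b]$ and $h$ on $[c,d]$. These graphs meet only in common vertices and common arcs.

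We claim that $g(c)\le0$. Otherwise $P$ has an upper arc $uv$ with $u<c<v$. This arc does not interleave with $dc$, so $v\ge d$, and it spans $x$. But only one arc of $P$ spans $x$, and that arc is lower. Symmetrically, $g(d)\le0$.

Since $h(c)=h(d)=0$, the function equal to $\min(g,h)$ on $[c,d]$ and to $g$ on the rest of $[a,b]$ is continuous, and $\max(g,h)$ vanishes at $c$ and $d$. Both envelopes switch between $P$ and $Q$ only at common vertices. They therefore trace forward paths from $a$ to $b$ and from $c$ to $d$, which together use exactly the arcs of $P$ and $Q$. Close the lower envelope with $ba$ to obtain $C\vee C'$, and the upper envelope with $dc$ to obtain $C\wedge C'$.

At $x$, the lower envelope follows $e'$ and the upper envelope follows $e$. The profile of a lap at a vertex is $1$ minus the sign of its forward path there, and is $0$ outside the range of that path. So the two new laps have profiles $\max(\chi_C,\chi_{C'})$ and $\min(\chi_C,\chi_{C'})$, respectively. \qed

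\subsection{Proof of Lemma~\ref{lem:nest}}

On $Z$ we have $\min(\chi_C,\chi_{C'})=\chi_C=1$, and on $Z'$ we have $\max(\chi_C,\chi_{C'})=\chi_{C'}=1$. By Lemma~\ref{lem:uncross}, $C\wedge C'$ contains $e$ and $Z$, and $C\vee C'$ contains $e'$ and $Z'$. Hence
\[
w(C\wedge C')\ge w(C)\qquad\text{and}\qquad w(C\vee C')\ge w(C').
\]
The left-hand sides have the same sum as the right-hand sides, so both are equalities. In particular $\alpha(C\wedge C')=\alpha(C)$. By~\eqref{eq:area}, the functions $\min(\chi_C,\chi_{C'})$ and $\chi_C$ have the same sum. They are therefore equal, which means that $\chi_C\le\chi_{C'}$. \qed

\subsection{Proof of Lemma~\ref{lem:probe}}

Let $e=pq$. At most two small pieces contain $p$ or $q$ as a non-boundary vertex. We put all their $O(t^4)$ arcs into a graph $K$. For every other small piece $R$ with $k=|U\cap R|\ge1$, we proceed as follows. If $k\le t$, we add individually the at most $tk$ arcs of $\DDG(R)$ between vertices of $U$. If $k>t$, we add all of $\DDG(R)$, which has $O(t^2)=O(tk)$ vertices. Thus $K$ has size $N=O(t\|U\|+t^4)$ in the sense of Fact~\ref{fact:FR}. We delete from $K$ its vertices in $B\setminus U$.

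Every path in the resulting graph expands to a walk of $H_U$ of the same weight. Conversely, take a path of $H_U$ between two vertices of $U\cup\{p,q\}$ and split it at the vertices of $B$. Each part lies in one small piece and has no inner vertex in $B$. Either all arcs of that piece were put into $K$, or both ends of the part are in $U$ and $K$ has an arc between them that is no heavier. So the distances $d$ between vertices of $U\cup\{p,q\}$ are the same as in $H_U$.

Two applications of Fact~\ref{fact:FR}, one of them to the reverse graph, give these distances from $q$ and to $p$ in $O(N\log^2n)$ time. The probe returns $w(e)+d(q,p)$ and, for each $v\in U$, the weight $w(e)+d(q,v)+d(v,p)$. \qed

\begin{thebibliography}{99}
\small

\bibitem{CFN} P.~Chalermsook, J.~Fakcharoenphol, and D.~Nanongkai.
A deterministic near-linear time algorithm for finding minimum cuts in planar graphs.
In \emph{SODA}, 2004.

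\bibitem{CMT} P.~Charalampopoulos, S.~Mozes, and B.~Tebeka.
Exact distance oracles for planar graphs with failing vertices.
In \emph{SODA}, 2019. Full version: arXiv:1807.05968.

\bibitem{Notes} J.~Erickson.
\emph{One-Dimensional Computational Topology}.
Lecture notes, University of Illinois, 2023.

\bibitem{EFL} J.~Erickson, K.~Fox, and L.~Lkhamsuren.
Holiest minimum-cost paths and flows in surface graphs.
In \emph{STOC}, 2018.

\bibitem{FR} J.~Fakcharoenphol and S.~Rao.
Planar graphs, negative weight edges, shortest paths, and near linear time.
\emph{J. Comput. Syst. Sci.}, 72(5), 2006.

\bibitem{GHLST} L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir, and R.~E. Tarjan.
Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons.
\emph{Algorithmica}, 2, 1987.

\bibitem{HT} D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
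\emph{SIAM J. Comput.}, 13(2), 1984.

\bibitem{HKRS} M.~R. Henzinger, P.~N. Klein, S.~Rao, and S.~Subramanian.
Faster shortest-path algorithms for planar graphs.
\emph{J. Comput. Syst. Sci.}, 55(1), 1997.

\bibitem{INSW} G.~F. Italiano, Y.~Nussbaum, P.~Sankowski, and C.~Wulff-Nilsen.
Improved algorithms for min cut and max flow in undirected planar graphs.
In \emph{STOC}, 2011.

\bibitem{Klein} P.~N. Klein.
Multiple-source shortest paths in planar graphs.
In \emph{SODA}, 2005.

\bibitem{KMS} P.~N. Klein, S.~Mozes, and C.~Sommer.
Structured recursive separator decompositions for planar graphs in linear time.
In \emph{STOC}, 2013. arXiv:1208.2223.

\bibitem{LS} J.~\L\k{a}cki and P.~Sankowski.
Min-cuts and shortest cycles in planar graphs in $O(n\log\log n)$ time.
In \emph{ESA}, 2011. arXiv:1104.4890.

\bibitem{LL} H.-C. Liang and H.-I. Lu.
Minimum cuts and shortest cycles in directed planar graphs via noncrossing shortest paths.
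\emph{SIAM J. Discrete Math.}, 31(1), 2017. arXiv:1703.07964.

\bibitem{MNNW} S.~Mozes, C.~Nikolaev, Y.~Nussbaum, and O.~Weimann.
Minimum cut of directed planar graphs in $O(n\log\log n)$ time.
In \emph{SODA}, 2018. Our comparisons refer to arXiv:1512.02068.

\bibitem{MWN} S.~Mozes and C.~Wulff-Nilsen.
Shortest paths in planar graphs with real lengths in $O(n\log^2n/\log\log n)$ time.
In \emph{ESA}, 2010. arXiv:0911.4963.

\bibitem{PP} J.~K. Park and C.~A. Phillips.
Finding minimum-quotient cuts in planar graphs.
In \emph{STOC}, 1993.

\bibitem{Reif} J.~H. Reif.
Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2(n))$ time.
\emph{SIAM J. Comput.}, 12(1), 1983.

\bibitem{WN} C.~Wulff-Nilsen.
Girth of a planar digraph with real edge weights in $O(n\log^3n)$ time.
arXiv:0908.0697, 2009.

\end{thebibliography}

\end{document}
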